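\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\title{Convexity-Increasing Morphs from a Single Triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleist, Klemz, Lubiw, Schlipf, Staals, and Strash proved that a planar straight-line drawing of an internally 3-connected graph on $n$ vertices can be made strictly convex by $3.5n+2$ horizontal and vertical morphing steps, without creating a crossing or losing a convex internal angle. We give a short proof of their theorem. We triangulate the drawing once, inside a large triangle, and then repeat one step that treats the inner faces and the outer face together. The run-time is unchanged, while the number of steps drops to $\max\{2,n-2\}$. Moreover, reflex angles of the outer face stay reflex, which confirms a conjecture of Kleist et al.
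\end{abstract}

\section{Introduction}

A \emph{morph} deforms a straight-line drawing of a graph by moving its vertices continuously. It is \emph{planar} if every intermediate drawing is planar, and \emph{convexity-increasing} if no angle of an inner face ever passes from convex to reflex. In a \emph{horizontal} step, each vertex travels along a horizontal line at its own constant speed; in a \emph{vertical} step, the lines are vertical. The goal is to reach, in few such steps, a \emph{strictly convex} drawing: one in which all faces, the outer face included, are bounded by strictly convex polygons.

Kleist et al.~\cite{KKLSSS} showed that this can be done by a planar convexity-increasing morph whenever the graph has a strictly convex drawing at all, that is, whenever it is internally 3-connected. Their bound on the number of steps is $3.5n+2$ in general, $1.5n+2$ for 3-connected graphs, and $\max\{2,r+1\}$ for drawings with a convex outer face and $r$ internal reflex angles.

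The three bounds come from three stages of their proof. If the outer face is convex, they repeatedly cut the faces into monotone pieces with curved edges and apply a strictly convex version of a redrawing theorem of Hong and Nagamochi~\cite{HN}. If the graph is 3-connected, they add the convex hull edges, run the first stage, and then push out the pockets one at a time. In general, hull edges can destroy internal 3-connectivity. They therefore line each pocket with a buffer path, run the second stage, and dismantle the buffers in further morphing steps. We show that one stage suffices.

\head{Related work.}
Tutte~\cite{Tutte} drew planar graphs by placing each internal vertex at the average of its neighbors. Floater and Gotsman~\cite{FG} obtained morphs by using weighted averages and varying the weights, and Gotsman and Surazhsky~\cite{GS} handled non-convex boundaries by enclosing them in a triangulated convex frame. Haas et al.~\cite{Haas} extended Tutte's theorem to directed graphs, where a vertex may ignore some of its neighbors. They used this freedom to prescribe the reflex angles of a pseudo-triangulation.

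The closest earlier simplification of~\cite{KKLSSS} is due to Erickson and Lin~\cite{EL}. They convexify a 3-connected drawing with a convex outer face by adding edges and then setting the weights of these edges to zero, one edge at a time. Their steps are not restricted to two directions and, as they point out, their morph need not be convexity-increasing. Klemz~\cite{Klemz} gave a linear-time algorithm for the redrawing problem of Hong and Nagamochi.

\head{Our contribution.}
The following statement contains all three bounds of~\cite[Theorem~1]{KKLSSS}, as well as its run-time.

\begin{theorem}\label{thm:main}
Every planar straight-line drawing $\Gamma$ of an internally 3-connected graph $G$ with $n$ vertices has a planar convexity-increasing morph to a strictly convex drawing that consists of at most $\max\{2,n-2\}$ steps, each horizontal or vertical. If $\Gamma$ has a convex outer face and $r$ internal reflex angles, there are at most $\max\{2,r+1\}$ steps.

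During this morph, an angle of the outer face that is reflex at some time is reflex at all later times. The morph can be computed in $O(n^{1+\omega/2})$ time.
\end{theorem}

The assertion about the outer face is the conjecture posed as the first open problem of~\cite{KKLSSS}. For the run-time we adopt the conventions of that paper: the model is the real RAM, and $\omega$ is the matrix multiplication exponent, taken to be larger than~$2$.

We keep three ideas from the first stage of Kleist et al.: alternating between the two directions, shearing to guarantee progress, and choosing weights that reproduce the current $y$-coordinates. (The last one also appears in work of Chrobak, Goodrich, and Tamassia~\cite{CGT}; see~\cite{Klemz}.) We combine them with directed weights in the manner of Haas et al. The new ingredient is a rule that tells each vertex which neighbors to ignore. We fix three nested subgraphs of one triangulation, and each vertex uses the smallest one in which it has both a higher and a lower neighbor. This rule replaces the curved edges, the pockets, and the buffer paths.

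Apart from elementary plane geometry, the existence of the morph rests only on Menger's theorem and the non-planarity of $K_{3,3}$. In particular, we prove the version of Tutte's theorem that we use. For the run-time we cite a triangulation algorithm and the same linear solver as~\cite{KKLSSS}.

\head{Organization.}
Section~\ref{sec:prelim} collects definitions and tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the version of Tutte's theorem in Section~\ref{sec:tutte}. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

All graphs are simple and all drawings are straight-line. A planar drawing of a plane graph is understood to respect its embedding. We write $p_v=(x_v,y_v)$ for the position of a vertex~$v$.

\subsection{Angles and Connectivity}

An \emph{angle} $(a,v,b)$ of a plane graph is formed by an edge $va$ and the next edge $vb$ counterclockwise around $v$. In a planar drawing, it is \emph{strictly convex}, \emph{convex}, or \emph{reflex} if its size is less than $\pi$, at most $\pi$, or more than $\pi$, respectively. Equivalently, its \emph{determinant} $\det(p_a-p_v,\,p_b-p_v)$ is positive, non-negative, or negative. The angle is \emph{$y$-monotone} if $y_v$ lies strictly between $y_a$ and $y_b$, and \emph{$x$-monotone} if $x_v$ lies strictly between $x_a$ and $x_b$. Angles of inner faces, and vertices not on the outer face, are \emph{internal}.

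A plane graph $G$ is \emph{internally 3-connected} if it is 2-connected and, for every set $X$ of at most two vertices, each component of $G-X$ contains a vertex of the outer face. All faces of such a graph are bounded by cycles.

A \emph{triangulation} is a plane graph all of whose faces are triangles. We call its three outer vertices the \emph{corners}. In a planar drawing, every other vertex lies in the interior of the convex hull of its neighbors.

\subsection{Horizontal Morphs and Shears}

The facts in this subsection are variants of ones used in~\cite{Alamdari,KKLSSS}. They also hold with the two axes exchanged.

\begin{obs}\label{obs:planar}
A morph that starts at a planar drawing of a triangulation is planar, provided that the three vertices of an inner face never become collinear.
\end{obs}

\begin{proof}
By compactness, all altitudes of inner faces are at least some $\delta>0$ throughout. While the drawing is planar, a segment from a vertex $v$ to an edge not incident to $v$ starts in an inner face at $v$ and must reach the opposite side of that face. So its length is at least $\delta$. But at the first non-planar moment, some vertex would have to touch a non-incident edge.
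\end{proof}

Let $\langle D,D'\rangle$ denote the morph that has the drawing $(1-t)D+tD'$ at time $t\in[0,1]$.

\begin{lemma}\label{lem:horizontal}
Let $D$ and $D'$ be planar drawings of a triangulation $T$ with the same $y$-coordinates and no horizontal edge. Then $\langle D,D'\rangle$ is a planar horizontal step, and every angle of a subgraph of $T$ satisfies the following.
\begin{enumerate}
\item[(a)] If it is strictly convex in $D'$ and convex at some time, it is strictly convex at all later times.
\item[(b)] If it is not $y$-monotone, it is either strictly convex throughout or reflex throughout.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the $y$-coordinates are constant, each determinant is an affine function of $t$. The determinants of the internal angles of $T$ are positive for $t=0$ and $t=1$, hence for all $t$, and Observation~\ref{obs:planar} gives planarity. In (a), an affine function that is non-negative at $t$ and positive at $1$ is positive on $(t,1]$. In (b), both edges of the angle always point upward or both always point downward, so its size is never $\pi$.
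\end{proof}

A \emph{vertical shear} is a map $(x,y)\mapsto(x,y+sx)$. It preserves $x$-coordinates, planarity, and all determinants.

\begin{lemma}\label{lem:shear}
Given a planar drawing, we can find in linear time a vertical shear after which no edge is horizontal. If a reflex angle of a subgraph is specified, we can also make that angle $y$-monotone.
\end{lemma}

\begin{proof}
If $(a,v,b)$ is reflex, then its three vertices are not collinear. Take a non-vertical line through $v$ and an interior point of the segment $ab$, and let $-s_0$ be its slope. The shear with parameter $s_0$ makes this line horizontal, and hence makes the angle $y$-monotone. If no angle is specified, let $s_0=0$. Each edge is horizontal for at most one value of the parameter. Choose $s>s_0$ so that $(s_0,s]$ contains none of these values.
\end{proof}

\subsection{Redrawing with Directed Weights}

Let $T$ be a triangulation. For each non-corner vertex $v$ and each neighbor $u$ of $v$, choose a \emph{weight} $w_{vu}\ge0$; it may differ from $w_{uv}$. If $w_{vu}>0$, we call $v\to u$ an \emph{arc} and $u$ an \emph{out-neighbor} of $v$. The weights are \emph{admissible} if, after deleting any set of at most two vertices, every remaining vertex has a directed path to a remaining corner. With the corners held fixed, consider the equations
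\begin{equation}\label{eq:tutte}
\sum_u w_{vu}\,(p_u-p_v)=0\qquad\text{for every non-corner vertex } v.
\end{equation}
They form one linear system for the $x$-coordinates and one for the $y$-coordinates. The next lemma is a special case of the directed Tutte theorem of Haas et al.~\cite{Haas}. We prove it in Section~\ref{sec:tutte}.

\begin{lemma}\label{lem:tutte}
Let $D$ be a planar drawing of a triangulation $T$, and fix the corners as in $D$. For admissible weights, both systems in~\eqref{eq:tutte} have a unique solution. The result is a planar drawing of $T$ in which every non-corner vertex lies in the interior of the convex hull of its out-neighbors.
\end{lemma}

\section{Constructing the Morph}\label{sec:main}

Let $G$ and $\Gamma$ be as in Theorem~\ref{thm:main}, and let $C$ be the outer cycle of $G$. We call the internal angles of $G$ and the interior angles of the polygon $C$ the \emph{tracked} angles. A planar drawing of $G$ is strictly convex exactly if all tracked angles are strictly convex.

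\head{Overview.}
We first extend $\Gamma$ to a drawing of a triangulation $T$, which we keep for the entire morph. We then show that one horizontal step makes all $y$-monotone tracked angles strictly convex. Finally, we alternate this step with its vertical counterpart.

\subsection{Triangulating the Drawing}

Draw a triangle that contains $\Gamma$ in its interior, and triangulate all bounded faces with straight edges. Whenever an edge outside $C$ joins two vertices of $C$, subdivide it at its midpoint, and join the midpoint to the opposite vertices of the two incident triangles. The result is a planar drawing $D_0$ of a triangulation $T\supseteq G$ with $O(n)$ vertices. It can be computed in $O(n\log n)$ time~\cite[Chapter~3]{BCKO}.

Let $R$ be the subgraph of $T$ that consists of $C$ and everything outside $C$. It is connected, it contains no chord of $C$, and all its faces other than the interior of $C$ are triangles. Our three nested subgraphs are
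\[
H_1=R,\qquad H_2=R\cup G,\qquad H_3=T.
\]
The interior angles of $C$ are angles of $H_1$, and the internal angles of $G$ are angles of $H_2$.

\begin{lemma}\label{lem:admissible}
Suppose that every non-corner vertex of $R$ has arcs to all its neighbors in $R$, and that every internal vertex of $G$ has arcs to all its neighbors in $G$. Then the weights are admissible.
\end{lemma}

\begin{proof}
Let $X$ be a set of at most two vertices. By internal 3-connectivity, each internal vertex of $G$ outside $X$ has a path to $C$ in $G-X$. Up to its first vertex on $C$, this is a directed path. Likewise, a path in $R-X$ is directed up to its first corner. Since some corner is not in $X$, it suffices to show that $R-X$ is connected.

The triangles of $R$ around a vertex $v$ link its neighbors in $R$ into a cycle $L_v$ if $v\notin C$, and into a path $L_v$ if $v\in C$. In the second case only the two ends of $L_v$ lie on $C$, because $R$ contains no chord of $C$. A walk through $v$ can be diverted along $L_v$, so $R-v$ is connected for every $v$. Now take two vertices $u,v$ of $R$, named so that $u\notin C$ or both lie on $C$. Then $L_u-v$ is connected. Hence walks in $R-v$ can be diverted around $u$, and $R-u-v$ is connected.
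\end{proof}

\subsection{One Step for All Faces}

\begin{lemma}\label{lem:step}
Let $D$ be a planar drawing of $T$ with no horizontal edge. There is a planar drawing $D'$ of $T$ with the same $y$-coordinates in which every $y$-monotone tracked angle is strictly convex. It can be computed in $O(n^{\omega/2})$ time.
\end{lemma}

\begin{proof}
For each non-corner vertex $v$, let $i(v)$ be the least index $i$ such that $v$ has both a higher and a lower neighbor in $H_i$. It exists because $i=3$ qualifies. If $v$ has $d^+$ higher and $d^-$ lower neighbors in $H_{i(v)}$, set
\[
w_{vu}=\frac{1}{d^+\,(y_u-y_v)}\ \text{ for the higher ones,}\qquad
w_{vu}=\frac{1}{d^-\,(y_v-y_u)}\ \text{ for the lower ones,}
\]
and set $w_{vu}=0$ for all other neighbors in $T$. Thus the out-neighbors of $v$ are exactly its neighbors in $H_{i(v)}$. Every $H_i$ contains $R$. An internal vertex $v$ of $G$ does not belong to $H_1$, so $H_{i(v)}$ contains $G$. By Lemma~\ref{lem:admissible}, the weights are admissible.

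Let $D'$ be the drawing given by Lemma~\ref{lem:tutte}. The $y$-coordinates of $D$ satisfy $\sum_u w_{vu}(y_u-y_v)=1-1=0$, so by uniqueness they are also the $y$-coordinates of $D'$.

Consider a $y$-monotone tracked angle at a vertex $v$. It is an angle of $H_j$ for some $j\in\{1,2\}$, and its two edges show that $i(v)\le j$. Hence all out-neighbors of $v$ are neighbors of $v$ in $H_j$. In $D'$, the vertex $v$ lies in the interior of their convex hull, so every angle of $H_j$ at $v$ is strictly convex.

For the run-time we use a theorem of Alon and Yuster~\cite[Theorem~1.1]{AY}: a non-singular real system of $m$ linear equations in $m$ unknowns, whose non-zero off-diagonal entries correspond to edges of a planar graph, can be solved with $O(m^{\omega/2})$ operations. It applies to~\eqref{eq:tutte} with $m=O(n)$, and the weights take linear time.
\end{proof}

\subsection{Alternating the Directions}

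\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a tracked angle \emph{bad} if it is reflex and is either an angle at an internal vertex of $G$ or an interior angle of $C$. Let $k$ be the number of bad angles in $\Gamma$. Each vertex has at most one, and the extreme points of the convex hull of $\Gamma$ have none, so $k\le n-3$. If the outer face is convex, then $k\le r$. It therefore suffices to use $1+\max\{1,k\}$ steps.

Apply Lemma~\ref{lem:shear} to $D_0$ to obtain a drawing $D_1$ with no horizontal edge in which some bad angle, if there is one, is $y$-monotone. The first step is $\langle D_0,D_1\rangle$. It is vertical, and all its drawings are shears of $D_0$, so it is planar and changes no determinant.

Next, apply Lemma~\ref{lem:step} to $D_1$. Shear the result horizontally (Lemma~\ref{lem:shear} with the axes exchanged) to obtain a drawing $D_2$ with no vertical edge in which some bad angle, if one is left, is $x$-monotone. The drawing $D_2$ still has the $y$-coordinates of $D_1$, and its $y$-monotone tracked angles are still strictly convex. By Lemma~\ref{lem:horizontal}, $\langle D_1,D_2\rangle$ is a single planar horizontal step, and part (a) or part (b) applies to each tracked angle. Consequently:
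\begin{enumerate}
\item[(i)] a tracked angle that is convex, or strictly convex, at some time of the step remains so;
\item[(ii)] no tracked angle has size $\pi$ in $D_2$;
\item[(iii)] if $D_1$ has a bad angle, then $D_2$ has fewer bad angles than $D_1$.
\end{enumerate}
The drawing $D_2$ is ready for the same step with the axes exchanged. We continue, alternating the axes, as long as a bad angle is left. By (iii), at most $\max\{1,k\}$ steps follow the initial shear.

In the last drawing, by (ii), all angles at internal vertices of $G$ and all interior angles of $C$ are strictly convex. Each remaining internal angle of $G$ is part of an interior angle of $C$, so the drawing of $G$ is strictly convex. By (i), the morph restricted to $G$ is convexity-increasing. An angle of the outer face is reflex exactly if the interior angle of $C$ at the same vertex is strictly convex, so (i) also shows that it stays reflex. Finally, there are $O(n)$ steps, and each is computed in $O(n^{\omega/2})$ time.
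\end{proof}

\section{Proving Tutte's Theorem for Directed Weights}\label{sec:tutte}

Lemma~\ref{lem:tutte} has a short proof because a planar drawing is given in advance. We combine two known arguments. Degeneracies are excluded by finding a $K_{3,3}$ minor, as in the usual proofs of Tutte's theorem (see~\cite{Tutte,Spielman}). Planarity then follows by deforming the weights (compare~\cite{CdV}).

\begin{proof}[Proof of Lemma~\ref{lem:tutte}]
Call a real function $h$ on the vertices \emph{harmonic} if $\sum_u w_{vu}(h(u)-h(v))=0$ at every non-corner vertex $v$.

\head{Step 1: The solution is unique.}
Let $h$ be harmonic. We claim that every vertex $v$ has a directed path to a corner along which $h\ge h(v)$. Let $S$ be the set of vertices reachable from $v$ by directed paths along which $h\ge h(v)$, and let $M\subseteq S$ consist of the vertices that maximize $h$ on $S$. A non-corner vertex of $M$ has no out-neighbor of larger value, since that neighbor would be in $S$. As $h$ is harmonic, all its out-neighbors have the same value as the vertex itself, and so they lie in $M$. By admissibility, $M$ contains a corner, which proves the claim.

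Applying the claim to $h$ and $-h$ shows that a harmonic function vanishing at the corners vanishes everywhere. Hence the two square systems in~\eqref{eq:tutte} are non-singular. Let $p$ be their solution.

\head{Step 2: The out-neighbors of a vertex are not collinear.}
Suppose that the out-neighbors of a non-corner vertex $z$ lie on the line $\ell=0$, where $\ell$ is a non-constant affine function. Then $h(v)=\ell(p_v)$ is harmonic and $h(z)=0$. Let $P$ and $N$ be the sets of vertices with $h>0$ and $h<0$. By Step~1, every vertex of $P$ is joined within $P$ to a corner, and similarly for $N$. Since the corners are pairwise adjacent, each of $P$ and $N$ is empty or induces a connected subgraph of $T$ that contains a corner.

By admissibility and Menger's theorem, there are three directed paths from $z$ to the corners that share only $z$. On the $i$th path, let $u_i$ be the first vertex that is a corner or has an out-neighbor with $h\ne0$. Then $u_i\ne z$. Let $Q_i$ be the subpath from the successor of $z$ to $u_i$; the function $h$ vanishes on $Q_i$.

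If $u_i$ is not a corner, it has neighbors in both $P$ and $N$, because $h$ is harmonic. This happens for at least one $i$, since the corners are not collinear. So $P$ and $N$ are non-empty and each contains a corner. It follows that $u_i$ has neighbors in both sets also when it is a corner. Thus each of $\{z\},P,N$ is adjacent to each of $Q_1,Q_2,Q_3$. These six sets are disjoint and connected, so the planar graph $T$ has a $K_{3,3}$ minor, a contradiction.

By~\eqref{eq:tutte}, every non-corner vertex is a convex combination of its out-neighbors with positive coefficients. As they are not collinear, it lies in the interior of their convex hull.

\head{Step 3: No face degenerates.}
Insert a new vertex $z$ into an inner face of the plane graph $T$, and join it to the three vertices of that face. Give the new edges weight $1$ out of $z$ and weight $0$ into $z$. This is again a triangulation with admissible weights, and the equations of the old vertices are unchanged. By Step~2 applied to $z$, the three vertices of the face are not collinear in $p$.

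\head{Step 4: The drawing is planar.}
In $D$, every non-corner vertex lies in the interior of the convex hull of its neighbors. So $D$ solves~\eqref{eq:tutte} for some weights $w^0$ that are all positive. For $t\in[0,1]$, the weights $(1-t)w^0+tw$ have every arc of $w$ and are therefore admissible. By Step~1 and Cramer's rule, their solutions form a morph from $D$ to $p$. By Step~3, no inner face degenerates at any time, and Observation~\ref{obs:planar} shows that $p$ is a planar drawing of $T$.
\end{proof}

\section{Conclusions}\label{sec:concl}

Once an edge may pull on one of its endpoints without pulling on the other, a single triangulation supports the whole morph, and the outer face is convexified by the same step as the inner faces. Two questions are not answered by this approach.

\begin{enumerate}
\item Can the drawing in Lemma~\ref{lem:step} be computed in linear time, as Klemz~\cite{Klemz} achieved for drawings with monotone faces? This would give a total run-time of $O(n^2)$.
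\item Can the intermediate drawings be given coordinates with polynomially many bits? This was asked in~\cite{KKLSSS}, and our proof provides no such bound.
\end{enumerate}

\end{document}
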